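\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\def\proof{\goodbreak\noindent{\bf Proof\quad}}
\def\endproof{\ $\square$\bigskip}
\def\tens{\otimes}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Qb{\overline{\mathbb{Q}}}
\def\CR{\mathcal{R}}
\def\CO{\mathcal{O}}
\def\CA{\mathcal{A}}
\def\id{{\rm id}}
\def\Tr{{\rm Tr}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\St{{\rm St}}

\begin{document}

\begin{center}
{\LARGE VIRTUAL BRAIDS AND HOPF ORDERS\\[4pt] FOR THE QUANTUM DOUBLE}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We show that a finite-dimensional Hopf algebra $H$ over $\Qb$ has a Hopf order over a ring of algebraic integers if and only if the virtual braid group representations of its quantum double $D(H)$ have integral characters. For semisimple $H$, these representations all have finite image if and only if $H$ has such an order and all its Galois conjugates are Kac algebras. The main tool is a $p$-adic spectral radius formula valid for arbitrary tensors. As an example, a twist of $D(A_5)$ has finite braid group images but infinite virtual ones.

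\medskip
\noindent Keywords: quantum double -- Hopf order -- virtual braid -- property F -- invariant theory -- Kac algebra.
\end{quote}

\section{Introduction}

Drinfeld's quantum double \cite{Dri} produces representations of the braid groups from any finite-dimensional Hopf algebra. Majid \cite{Ma:dou} extended the construction to quasi-Hopf algebras by way of the category of representations, recovering the twisted doubles $D^\phi(G)$ of finite groups. The braid group images of $D^\phi(G)$ are finite \cite{ERW}, and the same holds for all weakly group-theoretical braided fusion categories \cite{GN}. Naidu and Rowell conjectured that this `property F' is equivalent to integrality of the Frobenius--Perron dimension \cite{NR}. See \cite{LR,ABCPT} for recent progress on one implication.

When $H$ is an ordinary Hopf algebra there is more structure than the category sees. Tensor powers of a $D(H)$-module also carry the permutations of the factors, and together with the braiding these represent the virtual braid group \cite{Kau}. In this note we determine when the larger group acts with finite image. The answer turns out to be an old arithmetic condition, the existence of a Hopf order over a ring of algebraic integers.

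Larson \cite{Lar} showed that a semisimple Hopf algebra with such an order satisfies Kaplansky's sixth conjecture. Cuadra and Meir \cite{CM1,CM2} then found semisimple Hopf algebras with no order, by producing non-integral numbers from the structure maps. The scalars obtained by fully contracting the structure maps form a complete set of invariants in the semisimple case \cite{DKS,Mei}, and they are evidently algebraic integers if an order exists. We prove the converse, which we have not found in the literature. It holds for any algebraic structure on a finite-dimensional space.

The difficulty is that full contractions generate the ring of invariants only in characteristic zero, and an invariant over $\Z$ may need denominators when written in terms of them. In Section~2 we get around this by using the Steinberg module, as in Haboush's proof of Mumford's conjecture \cite{Hab}, to detect semistability modulo $p$ by an eigenvalue. The result is a $p$-adic analogue for tensors of the Berger--Wang formula for matrices \cite{BW}. In Section~3 we deduce that the characters of the virtual braid representations of $D(H)$ detect Hopf orders. In Section~4 we add the archimedean places and obtain the finiteness criterion. These results do not settle the property F conjecture for ordinary braids, which was our original aim.

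\subsection*{Preliminaries}

Let $H$ be a finite-dimensional Hopf algebra with basis $\{e_a\}$ and dual basis $\{f^a\}$. We use the form of $D(H)$ which contains $H$ and $H^{*\rm cop}$ as Hopf subalgebras, so that
\begin{equation}\label{R}
\CR=\sum_a e_a\tens f^a,\qquad (\Delta\tens\id)\CR=\CR_{13}\CR_{23},\qquad \CR^{-1}=(S\tens\id)\CR .
\end{equation}
Throughout, $V$ is a finite-dimensional $D(H)$-module on which $H$ and $H^*$ act faithfully, for example the regular module. We regard $H,H^*$ as subalgebras of $\End V$ and put
\[ \Gamma_n=\langle S_n,\CR_{12}\rangle\subset GL(V^{\tens n}),\qquad n\ge2.\]
This is the image of the virtual braid group on $n$ strands.

If $K$ is a number field with ring of integers $\CO_K$, a {\em Hopf order} in a Hopf algebra over $K$ is a full $\CO_K$-lattice preserved by the product, unit, coproduct, counit and antipode. A Hopf algebra over $\Qb$ {\em has a Hopf order} if one of its forms over some number field does. A {\em Kac algebra} is a finite-dimensional complex Hopf algebra admitting a $C^*$-structure for which $\Delta$ is a $*$-map.

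Let $T=(T_1,\dots,T_m)$ be a family of tensors on a $d$-dimensional space $V$, that is, a point of
\[ E=\bigoplus_{i=1}^m\Hom(V^{\tens a_i},V^{\tens b_i}).\]
The group $G=GL(V)$ acts on $E$. A {\em diagram of degree $n$ on $s$ strands} is a rule for producing an endomorphism of $V^{\tens s}$ from $n$ of the $T_i$, with repetitions allowed, by tensoring with identity maps, permuting factors and contracting outputs with inputs. It is {\em closed} if $s=0$, in which case its value is a scalar. We say that $T$ {\em preserves} a lattice $L\subset V$ if $T_i(L^{\tens a_i})\subset L^{\tens b_i}$ for all $i$.

We will use the following known results.
\begin{itemize}
\item[(A)] \cite{DP} Over any infinite field, the $G$-invariants in $V^{\tens a}\tens V^{*\tens b}$ are spanned by the complete contractions.
\item[(B)] \cite{Erd} Over an algebraically closed field of characteristic $p$, the indecomposable tilting module of highest weight a partition $\lambda$ of $s$ with at most $d$ parts is a direct summand of $V^{\tens s}$ whenever no nonzero part of $\lambda$ is repeated $p$ times.
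\item[(C)] \cite{Ses} Let $\CO_K$ now be the ring of integers of a finite extension of $\mathbb{Q}_p$. Then $\CO_K[E]^G$ is finitely generated, and the map $E\to{\rm Spec}\,\CO_K[E]^G$ sends closed $G$-stable subsets to closed subsets.
\item[(D)] \cite{FW} Let $v$ be a vector in a finite-dimensional rational representation of $GL_d(\C)$ with a $U_d$-invariant inner product, and $\Pi_j$ the orthogonal projection onto the invariants in the $j$-th tensor power. Then $\inf_g\|gv\|=\limsup_j\|\Pi_jv^{\tens j}\|^{1/j}$.
\item[(E)] \cite{Ste} In characteristic zero, the orbit of a semisimple Hopf algebra in the variety of bialgebra structures is open. In particular, a semisimple complex Hopf algebra is defined over $\Qb$.
\end{itemize}

\section{A spectral radius formula for tensors}

We begin in characteristic $p$. Here a nonzero invariant need not be a combination of closed diagrams, but it can still be seen by a diagram with open strands.

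\begin{lemma}\label{idem} Let $k$ be algebraically closed of characteristic $p$ and let $x\in E$ be a family of tensors over $k$. Suppose that $f(x)\ne0$ for some homogeneous $G$-invariant polynomial $f$ of degree $n\ge1$. Then for some $s$ there is a $k$-linear combination $\Psi$ of diagrams of degree $n$ on $s$ strands such that $\Psi(x)$ is a nonzero idempotent.
\end{lemma}

\proof Let $C\subset G$ be a maximal torus. The module $k[G/C]$ is induced from the trivial $C$-module, which is injective, so it is an injective $G$-module.

We recall its description from \cite{Hab}. The variety $G/C$ is the open orbit in a product of two flag varieties. For $q$ a power of $p$, the functions with poles of order at most $q-1$ along the complement form a submodule isomorphic to $\End(\St_q)$. Here $\St_q$ is the Steinberg module, of highest weight
\[ \lambda=(q-1)(d-1,d-2,\dots,1,0).\]
These submodules exhaust $k[G/C]$. Since $\St_q$ is simple, the constant functions correspond to the scalar operators.

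A homogeneous polynomial of degree $n$ on $E$ is the same as a linear functional on the symmetric tensors $(E^{\tens n})^{S_n}$, its value at $y$ being the value of the functional at $y^{\tens n}$. Thus $f$ defines a $G$-map
\[ (E^{\tens n})^{S_n}\to k\subset k[G/C].\]
By injectivity it extends to $E^{\tens n}$. The image of the extension is finite-dimensional and hence lies in $\End(\St_q)$ for some $q$. After rescaling, we have a $G$-map $E^{\tens n}\to\End(\St_q)$ which sends $x^{\tens n}$ to the identity.

The module $\St_q$ is tilting and the parts of $\lambda$ are distinct. By (B), it is a direct summand of $V^{\tens s}$ with $s=|\lambda|$. A choice of complement embeds $\End(\St_q)$ in $\End(V^{\tens s})$ equivariantly. We obtain a $G$-map $E^{\tens n}\to\End(V^{\tens s})$ sending $x^{\tens n}$ to the projection onto $\St_q$. Now $E^{\tens n}$ is a direct sum of mixed tensor powers of $V$. By (A), the restriction of our map to each summand is a linear combination of complete contractions. Its value on $y^{\tens n}$, as a function of $y$, is therefore a combination of diagrams of degree $n$.
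\endproof

We now work over $\Qb_p$, with absolute value $|\ |$ and valuation ring $\CO$. By a lattice we mean the $\CO$-span of a basis of $V$. Let $\|T\|_L$ be the largest absolute value of an entry of the $T_i$ in a basis of $L$. By (C) we can choose homogeneous generators $f_1,\dots,f_l$ of $\Z_p[E]^G$, of degrees $n_i\ge1$. Put
\[ \nu(T)=\max_i|f_i(T)|^{1/n_i},\qquad \rho(T)=\sup_D|D(T)|^{1/\deg D},\]
where $D$ runs over closed diagrams of positive degree and $\nu=0$ if $l=0$. Each of $\nu(T)$, $\rho(T)$ and $\|T\|_L$ is multiplied by $|c|$ when $T$ is multiplied by a scalar $c$.

The next lemma is the usual semistable reduction argument, cf.\ \cite{Bur}. We include it because we need a point of the orbit itself, and not only of its closure.

\begin{lemma}\label{red} If $\nu(T)\le1$ then $T$ preserves a lattice.
\end{lemma}

\proof Fix a basis of $V$ and a finite extension $K$ of $\mathbb{Q}_p$ containing the entries of $T$. Let $Z$ be the schematic closure of the orbit of $T$ in the affine space $E$ over $\CO_K$. It is $G$-stable and flat over $\CO_K$. Invariants commute with flat base change, so the $f_i$ generate $\CO_K[E]^G$.

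By (C), the image of $Z$ in ${\rm Spec}\,\CO_K[E]^G$ is closed. It contains the image of $T$, which specializes to a point of characteristic $p$ because all the $f_i(T)$ lie in $\CO_K$. Hence the special fibre of $Z$ is nonempty. By flatness, $Z$ has an $\CO$-point.

The $\CO$-points form an open subset of $Z(\Qb_p)$ in the $p$-adic topology. The orbit of $T$ is Zariski open and dense in the irreducible variety $Z_{\Qb_p}$, and therefore also $p$-adically dense. So some $gT$ has all its entries in $\CO$, and $T$ preserves $g^{-1}\CO^d$.
\endproof

\begin{theorem}\label{radius} For every family of tensors $T$ over $\Qb_p$,
\[ \inf_L\|T\|_L=\sup_D|D(T)|^{1/\deg D},\]
and the infimum is attained if it is nonzero. In particular, $T$ preserves a lattice if and only if all its closed diagrams lie in $\CO$.
\end{theorem}

\proof The ultrametric inequality gives $\rho(T)\le\|T\|_L$ for every $L$. Applying Lemma~\ref{red} to the multiples $cT$ with $|c|\nu(T)\le1$ gives $\inf_L\|T\|_L\le\nu(T)$. If $\nu(T)>0$ we can take $|c|=1/\nu(T)$, and then some $L$ has $\|T\|_L\le\nu(T)$. It remains to show that $\nu(T)\le\rho(T)$.

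We may assume that $\nu(T)>0$ and rescale so that $\nu(T)=1$. Choose a lattice preserved by $T$, and let $x$ be the reduction of $T$ modulo the maximal ideal of $\CO$. Then $f_i(x)\ne0$ for some $i$. Take $\Psi$ as in Lemma~\ref{idem}, of degree $n=n_i$, and lift its coefficients to $\CO$. The resulting operator $M=\Psi(T)$ has entries in $\CO$ and reduces to a nonzero idempotent. It therefore has an eigenvalue of absolute value $1$.

Let $m_\mu$ be the multiplicity of the eigenvalue $\mu$ of $M$, and consider
\[ \sum_{j\ge1}\Tr(M^j)z^j=\sum_\mu\frac{m_\mu\,\mu z}{1-\mu z}.\]
The integers $m_\mu$ are nonzero in $\Qb_p$, so the right-hand side has a pole with $|z|=1$. On the other hand, $\Tr(M^j)$ is an $\CO$-linear combination of closed diagrams of degree $nj$, so that $|\Tr(M^j)|\le\rho(T)^{nj}$. If $\rho(T)<1$, the series would converge on a disc of radius greater than $1$, which is impossible. Hence $\rho(T)\ge1$.
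\endproof

\begin{corol}\label{global} A family of tensors $T$ over $\Qb$ preserves an $\CO_K$-lattice in a $K$-form of $V$, for some number field $K$, if and only if all its closed diagrams are algebraic integers.
\end{corol}

\proof Necessity can be checked in a basis of each localization of the lattice. For the converse, fix a basis of $V$ and a number field $K_0$ containing the entries of $T$. These entries are integral away from a finite set $\Sigma$ of primes of $K_0$.

For each $\mathfrak p\in\Sigma$ choose an embedding $\Qb\subset\Qb_p$ inducing $\mathfrak p$. By Theorem~\ref{radius} there is $g_{\mathfrak p}\in GL_d(\Qb_p)$ for which $g_{\mathfrak p}T$ is integral. This is an open condition on $g_{\mathfrak p}$, so we may take $g_{\mathfrak p}\in GL_d(\Qb)$. Let $K$ be a finite Galois extension of $K_0$ containing the entries of all the $g_{\mathfrak p}$.

At one prime of $K$ above each $\mathfrak p\in\Sigma$ we now have a local lattice preserved by $T$. The Galois group of $K/K_0$ fixes $T$ and permutes the primes above $\mathfrak p$ transitively, so we have such a lattice at each of them. At all other primes we take the standard lattice. The intersection of these local lattices in $K^d$ is an $\CO_K$-lattice preserved by $T$.
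\endproof

\section{Hopf orders from the quantum double}

We can apply Corollary~\ref{global} either to the structure maps of $H$ or to the pair $(\CR,\CR^{-1})$. In the second case, closed diagrams have a simple form. One with $j$ vertices is specified by signs $\epsilon_1,\dots,\epsilon_j$, a number $e$ of free loops, and a matching of the $2j$ outputs with the $2j$ inputs. Its value is
\begin{equation}\label{trace}
(\dim V)^e\,\Tr_{V^{\tens 2j}}\bigl(w\circ(\CR^{\epsilon_1}\tens\cdots\tens\CR^{\epsilon_j})\bigr),\qquad w\in S_{2j}.
\end{equation}
The operator inside the trace belongs to $\Gamma_{2j}$.

\begin{theorem}\label{order} Let $H$ be a finite-dimensional Hopf algebra over $\Qb$, not necessarily semisimple. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ has a Hopf order.
\item[(ii)] Every closed diagram in the product, unit, coproduct, counit and antipode of $H$ is an algebraic integer.
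\item[(iii)] For every $n$, every element of $\Gamma_n$ has trace an algebraic integer.
\item[(iv)] For some number field $K$ there is an $\CO_K$-lattice $L$ in a $K$-form of $V$ with $\CR(L\tens L)=L\tens L$.
\end{itemize}
\end{theorem}

\proof The equivalence of (i) and (ii) is Corollary~\ref{global}. By (\ref{trace}) and the same corollary, (iii) implies (iv). Conversely, if (iv) holds then $\Gamma_n$ preserves $L^{\tens n}$, which gives (iii). In the rest of the proof we enlarge $K$ as needed and regard $H$ and $V$ as defined over $K$.

Suppose that $\CA\subset H$ is a Hopf order, with dual order $\CA^\vee\subset H^*$. The antipode has finite order, so $S^{-1}$ also preserves $\CA$. The cross relations of the double then show that $\CA^\vee\tens\CA$ is a subring of $D(H)$. Applying this subring to any lattice in $V$ gives a lattice $L$ stable under $\CA$ and $\CA^\vee$. By (\ref{R}) we have $\CR^{\pm1}\in\CA\tens\CA^\vee$, which proves (iv).

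Now suppose that (iv) holds, and put
\[ A=H\cap\End L,\qquad B=H^*\cap\End L .\]
These are full lattices and unital subrings of $H$ and $H^*$. They are saturated in $\End L$, hence direct summands as $\CO_K$-modules. It follows that
\[ \CR\in(H\tens H^*)\cap(\End L\tens\End L)=A\tens B .\]
Let $X\subset H$ be the lattice dual to $B$. Pairing the second factor of $\CR$ with $h\in H$ gives back $h$, so $X\subset A$. Since $B$ is a unital ring, we have $\Delta X\subset X\tens X$ and $\epsilon(X)\subset\CO_K$.

Let $\CA$ be the unital $\CO_K$-subalgebra of $H$ generated by $X$. It lies between $X$ and $A$, so it is a full lattice. As $\Delta$ and $\epsilon$ are algebra maps, it is preserved by the bialgebra structure.

It remains to treat the antipode. The element $\CR$ belongs to the ring $\CA\tens\CA^\vee$. Its characteristic polynomial on $L\tens L$ has coefficients in $\CO_K$ and constant term a unit. By faithfulness this polynomial annihilates $\CR$ in $H\tens H^*$, so $\CR^{-1}$ is a polynomial in $\CR$ over $\CO_K$. Hence $(S\tens\id)\CR\in\CA\tens\CA^\vee$, which says that $S(\CA)\subset\CA$. This proves (i).
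\endproof

The equivalence of (i) and (ii) holds in the same way for quasi-Hopf algebras, with the associator, its inverse and the two antipode elements included among the tensors. Theorem~\ref{radius} also measures the failure of these conditions. If $H$ has no Hopf order, then at some $p$-adic place the traces (\ref{trace}) grow exponentially in $j$ along a subsequence. The optimal base of this growth is exactly $\min_L\|(\CR,\CR^{-1})\|_L$.

\section{Finite images}

We now let $H$ be a semisimple Hopf algebra over $\C$. Then $H^*$ and $D(H)$ are semisimple too \cite{LaR}. By (E), both $H$ and $V$ are defined over $\Qb$, so we can speak of their Galois conjugates and of Hopf orders. The archimedean counterpart of Section~2 is the following.

\begin{lemma}\label{unitary} Fix an inner product on $V$. If all the $\Gamma_n$ are finite, then there are $g_i\in GL(V)$ such that the operators $\CR_i=(g_i\tens g_i)\CR(g_i\tens g_i)^{-1}$ converge to a unitary operator $\CR_0$.
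\end{lemma}

\proof Let $d=\dim V$ and use Hilbert--Schmidt norms. We apply (D) to $\CR\in\End(V\tens V)$. The $j$-th tensor power of this representation is $\End(V^{\tens2j})$, and its invariants are spanned by $S_{2j}$.

The projection $\Pi_jY$ is the unique element $\sum c_ww$ of this span for which $\Tr(w'\Pi_jY)=\Tr(w'Y)$ for all $w'\in S_{2j}$. Its squared norm is $\sum\bar c_wc_{w'}\Tr(w^{-1}w')$. Thus $\|\Pi_jY\|$ is unchanged if we replace the inner product on $V^{\tens2j}$ by any other $S_{2j}$-invariant one.

Choose an inner product invariant under the finite group $\Gamma_{2j}$. For this choice $\CR^{\tens j}$ is unitary, and an orthogonal projection does not increase norms. Hence
\[ \|\Pi_j\CR^{\tens j}\|^2\le d^{2j}.\]
By (D), the infimum of the norm on the orbit of $\CR$ is at most $d$. Let $\CR_0$ be a limit point of a minimizing sequence. Since $\CR$ has finite order, $|\det\CR_0|=|\det\CR|=1$. So the $d^2$ singular values of $\CR_0$ have product $1$, and their squares sum to at most $d^2$. By the inequality of the arithmetic and geometric means, they all equal $1$.
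\endproof

Passing from a unitary canonical element to a Kac algebra is familiar from the theory of multiplicative unitaries \cite{BS}. What we have to check is that nothing is lost in the limit.

\begin{propos}\label{kac} If all the $\Gamma_n$ are finite, then $H$ is a Kac algebra.
\end{propos}

\proof Let $N=\dim H$. For $Y=\sum y_a\tens y'_a\in\End V\tens\End V$ define linear maps on $\End V$ by
\[ Y^\flat(u)=\sum\Tr(y'_au)\,y_a,\qquad Y^\sharp(u)=\sum\Tr(y_au)\,y'_a .\]
Their images are the spans of the first and of the second legs of $Y$, and both have dimension equal to the tensor rank of $Y$.

The trace form of a faithful module over a complex semisimple algebra is nondegenerate. Hence $\CR^\sharp$ maps $H$ bijectively onto $H^*$, and $\CR^\flat$ maps $H^*$ bijectively onto $H$. It follows that $\CR^\flat\CR^\sharp$ has exactly $N$ nonzero eigenvalues, counted with multiplicity. Its characteristic polynomial is constant on the orbit of $\CR$, so the same is true of $\CR_0^\flat\CR_0^\sharp$, for $\CR_0$ as in Lemma~\ref{unitary}. The tensor rank of $\CR_0$ is therefore at least $N$. As a limit of tensors of rank $N$, it has rank exactly $N$.

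Since the rank is constant, the subalgebras $g_iHg_i^{-1}$ and $g_iH^*g_i^{-1}$ converge in the Grassmannian to the spans $H_0$ and $H'_0$ of the legs of $\CR_0$. These are again unital subalgebras of $\End V$. Choose bases of the $g_iHg_i^{-1}$ which converge to a basis of $H_0$. The dual bases determined by $\CR_i$ then converge to the basis of $H'_0$ determined by $\CR_0$, and all structure constants converge. Thus $H_0$ is a bialgebra with dual algebra $H'_0$ and canonical element $\CR_0$, and it is a limit of bialgebras isomorphic to $H$.

The operator $\CR_0$ is invertible, so it is invertible in the subalgebra $H_0\tens H'_0$. This means that $H_0$ has an antipode. Writing $\dagger$ for the adjoint, we have $\CR_0^\dagger=\CR_0^{-1}\in H_0\tens H'_0$. Comparing first legs shows that $H_0^\dagger=H_0$, so $H_0$ is a $C^*$-algebra. Moreover, by (\ref{R}),
\[ (\Delta\tens\id)(\CR_0^\dagger)=\bigl((\CR_0)_{13}(\CR_0)_{23}\bigr)^{-1}=\bigl((\Delta\tens\id)\CR_0\bigr)^\dagger .\]
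Comparing coefficients in the last factor gives $\Delta(h^\dagger)=\Delta(h)^\dagger$ for all $h\in H_0$. Hence $H_0$ is a Kac algebra, and in particular semisimple. By (E) its orbit is open, so $H\cong H_0$.
\endproof

\begin{theorem}\label{finite} Let $H$ be a semisimple Hopf algebra over $\C$. The virtual braid groups act on the tensor powers of $V$ with finite image, for all numbers of strands, if and only if $H$ has a Hopf order and every Galois conjugate of $H$ is a Kac algebra. In particular, this finiteness does not depend on the choice of $V$.
\end{theorem}

\proof If the $\Gamma_n$ are finite, their traces are sums of roots of unity, and Theorem~\ref{order} gives a Hopf order. The groups attached to a Galois conjugate of $H$ and $V$ are isomorphic to the $\Gamma_n$. So Proposition~\ref{kac} applies to every conjugate.

Conversely, a Hopf order gives a lattice $L$ as in Theorem~\ref{order}(iv), and $\Gamma_n$ preserves $L^{\tens n}$. The double of a Kac algebra is a Kac algebra in which $\CR$ is unitary \cite{PW}. Hence for every embedding $K\subset\C$ the space $L\tens_{\CO_K}\C$ has an inner product for which $\CR$ is unitary. Permutations are unitary as well, so $\Gamma_n$ is bounded in every complex embedding. The lattice $\End(L^{\tens n})$ has only finitely many elements satisfying given bounds in all embeddings, so $\Gamma_n$ is finite.
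\endproof

For the Hopf algebras built from finite groups by the known constructions, the second condition in the theorem is automatic.

\begin{corol}\label{wgt} If the representation category of $H$ is weakly group-theoretical, then all the $\Gamma_n$ are finite if and only if $H$ has a Hopf order.
\end{corol}

\proof The hypothesis passes to Galois conjugates, and a Hopf algebra satisfying it is a Kac algebra by \cite[Section~5]{GHR}.
\endproof

Under the hypothesis of the corollary, the ordinary braid group images are always finite \cite{GN}. The two kinds of finiteness are in fact different.

\begin{corol}\label{example} Let $H$ be the twist of the group algebra $\C A_5$ by the nontrivial $2$-cocycle on a Klein four-subgroup considered in \cite{CM2}. The braid groups act with finite image on the tensor powers of every $D(H)$-module. However, for all sufficiently large $n$ the group $\Gamma_n$ contains an element with an eigenvalue which is not an algebraic integer. In particular, $\Gamma_n$ is infinite.
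\end{corol}

\proof Twisting does not change the tensor category of modules, and hence does not change its centre. So $D(H)$ and $D(A_5)$ have equivalent braided categories of modules, and the first assertion follows from \cite{ERW}. By \cite{CM2}, $H$ has no Hopf order over any number ring. Theorem~\ref{order} then gives an element of some $\Gamma_n$ with non-integral trace, and so with a non-integral eigenvalue. Tensoring this element with identity maps gives the assertion for larger $n$.
\endproof

For $\C A_5$ itself, the $\Gamma_n$ are finite by Corollary~\ref{wgt}. Finiteness of the virtual braid images is therefore a property of the Hopf algebra and not of its category of modules. Our proof gives no bound on the number of strands needed to detect the absence of an order. It would be interesting to have such a bound in terms of $\dim H$, and to identify the closures of the infinite groups $\Gamma_n$ in Corollary~\ref{example}.

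\end{document}
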